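\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\om}{\omega}
\newcommand{\sse}{\subseteq}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\ssi}{\subseteq^{\mathcal{I}}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{facts}[thm]{Facts}
\newtheorem*{thmMT}{Main Theorem}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title[Complete combinatorics and p-points]{Complete combinatorics for $\sigma$-closed quotients, and its failure for the high dimensional Ellentuck spaces}
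\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the presence of large cardinals, an ultrafilter is generic over $L(\bR)$ for $\mathcal{P}(\om)/\Fin$ exactly when it is Ramsey. We determine which $\sigma$-closed quotients $\mathcal{P}(\om)/\I$, $\I$ a projective ideal, admit a characterization of this kind. Assuming large cardinals and the Continuum Hypothesis, they are exactly those which force a p-point.

For every other such quotient, there is an ultrafilter $\U$ which has all the properties expressible in second order arithmetic that the generic ultrafilters share, and yet $L(\bR)[\U]$ satisfies the Axiom of Choice. This applies to $\mathcal{P}(\om\times\om)/\Fin\otimes\Fin$, and to the forcings $\mathcal{P}(B)/\Fin^B$ associated with all the finite and infinite dimensional Ellentuck spaces of dimension at least two.
\end{abstract}

\maketitle

\section{Overview}

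Dobrinen \cite{D1,D2} constructed topological Ramsey spaces $\mathcal{E}_B$, for $B$ a uniform barrier, in order to isolate the combinatorics of the ultrafilter forced by $\mathcal{P}(B)/\Fin^B$. For the Ellentuck space, the combinatorics accounts for all of genericity: an ultrafilter satisfying Ramsey's Theorem is already generic over $L(\bR)$. We show that, under the Continuum Hypothesis, this fails for every $B$ of rank at least two. It cannot be repaired by adding partition or canonization properties of any bounded complexity.

The failure is one side of a dichotomy for all $\sigma$-closed projective quotients. The main new ingredient is Theorem \ref{thm.embed}. It embeds a tree of height $\om_1$, definably and preserving incompatibility, into any $\sigma$-closed quotient whose generic ultrafilter need not be a p-point. The image is nowhere dense, and yet it enters continuum many prescribed dense sets.

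\section{Introduction}

Mathias proved that after a Mahlo cardinal is L\'evy collapsed to $\om_1$, Ramsey ultrafilters satisfy the infinite dimensional Ramsey theorem for all partitions definable from reals and ordinals \cite{Mathias}. It follows that each of them is generic for $\mathcal{P}(\om)/\Fin$ over $\mathrm{HOD}(\bR)$; see \cite{Blass88}. Todorcevic showed from large cardinals that every Ramsey ultrafilter is generic over $L(\bR)$; see \cite{Farah}. When a combinatorial property captures genericity in this way, the forcing is said to have \emph{complete combinatorics}.

Laflamme \cite{Laflamme} established complete combinatorics for a hierarchy of p-points, and Blass \cite{Blass88} did so for stable ordered-union ultrafilters. Di Prisco, Mijares and Nieto \cite{DMN} treated ultrafilters which are selective for an abstract topological Ramsey space. Obtaining such theorems is one of the motives for finding Ramsey spaces dense in forcings; see the survey \cite{Dsurvey}.

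For quotients $\mathcal{P}(\om)/\I$, the most general earlier result known to us is due to Chodounsk\'y and Zapletal \cite{CZ}, who characterized the $L(\bR)$-generic ultrafilters for every $F_\sigma$ ideal. Hru\v{s}\'ak and Verner \cite{HV} showed that an analytic quotient adding no reals forces a p-point exactly when the ideal is locally $F_\sigma$. What remains, then, are the quotients forcing non-p-points.

The first of these is $\mathcal{P}(\om\times\om)/\Fin\otimes\Fin$, studied by Blass, Dobrinen and Raghavan \cite{BDR}. Blass \cite{Blass16} proved infinite exponent partition relations for its generic ultrafilter and related them to complete combinatorics. The spaces of \cite{D1,D2} provide Ramsey and canonization theorems for the entire hierarchy $\mathcal{P}(B)/\Fin^B$. Dobrinen and Hathaway \cite{DH} showed that, under suitable hypotheses, the iterated Fubini quotients add no sets of ordinals to $L(\bR)$. In these respects the forcings resemble $\mathcal{P}(\om)/\Fin$. The following theorem shows that the resemblance ends at complete combinatorics. The terms are defined in Sections \ref{sec.basics} and \ref{sec.columns}.

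\begin{thmMT}
Assume that there is a proper class of Woodin cardinals and that CH holds. Let $\I$ be a projective ideal which is locally $\sigma$-closed. The following are equivalent.
\begin{enumerate}
\item $\I$ forces a p-point.
\item Every Borel generic ultrafilter is $L(\bR)$-generic.
\item Every projectively generic ultrafilter is $L(\bR)$-generic.
\item The class of $L(\bR)$-generic ultrafilters is defined by a set of sentences of second order arithmetic, with real parameters and a predicate for the ultrafilter.
\item For some universally Baire set $A$, every $L(A,\bR)$-generic ultrafilter meets every universally Baire dense family.
\end{enumerate}
If these fail, then for each set of reals $A$ there is a projectively generic ultrafilter $\U$ such that $L(\bR)[\U]$ contains $A$ and satisfies ZFC.
\end{thmMT}

Clause (4) is a generous reading of `combinatorial characterization'. It allows any collection of finite exponent partition relations, selectivity properties, canonization theorems for fronts, and infinite exponent partition relations for projective partitions. The implication from (1) to (2) is essentially the theorem of \cite{CZ}, and we include a proof. The converse implications are new. Since CH can be forced without adding reals, they show that large cardinals cannot prove any characterization as in (4) when (1) fails. A version without large cardinals is Theorem \ref{thm.fail}~(1).

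Section \ref{sec.basics} reviews generic ultrafilters and the consequences of large cardinals which are needed. Section \ref{sec.columns} discusses the ideals $\Fin^B$ and isolates the structure common to all non-p-point quotients. The p-point case is in Section \ref{sec.ppoint}, and the embedding is built in Section \ref{sec.tree}. In Section \ref{sec.dichotomy} we prove the Main Theorem and apply it to the spaces $\mathcal{E}_B$.

\section{Basics of generic ultrafilters}\label{sec.basics}

Ideals are proper ideals on $\om$, or on another countably infinite set, and contain all finite sets. A set not in $\I$ is \emph{positive}. We write $X\ssi Y$ if $X\setminus Y\in\I$.

\begin{defn}
A family $\D\sse\mathcal{P}(\om)$ is \emph{dense} if every positive set has a positive subset in $\D$. Given a class $\Gamma$ of families, an ultrafilter is \emph{$\Gamma$-generic} if it is disjoint from $\I$ and meets every dense family in $\Gamma$.
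\end{defn}

Thus we speak of Borel generic, $\mathbf{\Sigma}^1_n$-generic and projectively generic ultrafilters. When $\I$ belongs to an inner model $M$ containing the reals, $M$-generic has its usual forcing meaning. For $A\sse\om$, the \emph{deciding family} of $A$ is the closed, dense family $\{X: X\sse A\text{ or }X\cap A=\emptyset\}$.

\begin{defn}
$\I$ is \emph{$\sigma$-closed on} a positive set $Y$ if every $\ssi$-decreasing sequence of positive subsets of $Y$ has a positive $\ssi$-lower bound. $\I$ is \emph{locally $\sigma$-closed} if the sets on which it is $\sigma$-closed form a dense family.
\end{defn}

\begin{fact}\label{fact.exist}
Assume CH. If $\I$ is locally $\sigma$-closed and $|\Gamma|\le\mathfrak{c}$, then every positive set $X$ belongs to a $\Gamma$-generic ultrafilter.
\end{fact}

\begin{proof}
Take a positive $Y\sse X$ on which $\I$ is $\sigma$-closed. Build a $\ssi$-decreasing $\om_1$-sequence of positive subsets of $Y$ which meets all deciding families and all dense members of $\Gamma$. The sets which include some term of the sequence modulo $\I$ form the required ultrafilter.
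\end{proof}

The next facts are due to Martin, Moschovakis, Steel and Woodin; see \cite{Kechris,Larson,Steel}.

\begin{facts}\label{facts.LC}
Assume that there is a proper class of Woodin cardinals.
\begin{enumerate}
\item If $A$ is universally Baire, then there is a universally Baire subset of the plane whose sections include every set of reals in $L(A,\bR)$. In particular, there are only $\mathfrak{c}$ such sets, and all are universally Baire. The universally Baire sets are closed under the projective operations.
\item Every projective set has the property of Baire. Every projective relation has a projective uniformization, and every universally Baire relation has a universally Baire uniformization.
\item If $E$ is a discrete space, $f:E^\om\to\om^\om$ is continuous, and $A\sse\om^\om$ is universally Baire, then the game on $E$ with payoff set $f^{-1}(A)$ is determined.
\end{enumerate}
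\end{facts}

In ZFC, analytic sets have the property of Baire, and $\mathbf{\Sigma}^1_2$ relations have $\mathbf{\Sigma}^1_2$ uniformizations \cite{Kechris}. Two further classical results can be found in Chapter 4 of \cite{BJ}.

\begin{thm}[Jalali-Naini, Talagrand]\label{thm.tal}
Suppose $X$ is positive and $\I\cap\mathcal{P}(X)$ has the property of Baire in $\mathcal{P}(X)$. Then $X$ has a partition into finite sets such that every set including infinitely many of the pieces is positive.
\end{thm}

\begin{thm}[Galvin, McKenzie]\label{thm.game}
Let $\U$ be a p-point. Suppose that in round $n$, Player I chooses $A_n\in\U$ and Player II chooses a finite $b_n\sse A_n$. Then I has no strategy guaranteeing that $\bigcup_n b_n\notin\U$.
\end{thm}

\section{The ideals $\Fin^B$ and partitions into columns}\label{sec.columns}

For a partition $\vec C=\langle C_n:n<\om\rangle$ of $\om$, let $\mathcal{S}_{\vec C}$ be the Borel family of sets which lie inside one piece or meet every piece in a finite set. A nonprincipal ultrafilter is a p-point if and only if it meets every $\mathcal{S}_{\vec C}$.

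\begin{defn}
$\I$ \emph{forces a p-point} if $\mathcal{S}_{\vec C}$ is dense for every partition $\vec C$.
\end{defn}

A locally $\sigma$-closed quotient adds no reals, so for such ideals the name is accurate.

\begin{lem}\label{lem.columns}
Suppose $\I$ is locally $\sigma$-closed and does not force a p-point. Then there are a positive set $Y$ and a partition $Y=\bigcup_{n<\om}C_n$ such that
\begin{enumerate}
\item $\I$ is $\sigma$-closed on $Y$;
\item each $C_n$ is in $\I$; and
\item every positive subset of $Y$ has infinite intersection with some $C_n$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a partition $\vec C$ and a positive $X$ having no positive subset in $\mathcal{S}_{\vec C}$. Let $Y$ be a positive subset of $X$ on which $\I$ is $\sigma$-closed, and restrict the partition to $Y$.
\end{proof}

We call the sets $C_n$ \emph{columns}.

Recall the ideals of \cite{D2}. Let $B$ be a uniform barrier. For $X\sse B$, put $X_n=\{b\in X:\min b=n\}$ and $X_{\{n\}}=\{b\setminus\{n\}:b\in X_n\}$. If $B$ has rank $0$, then $\Fin^B=\{\emptyset\}$. Otherwise,
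\[
\Fin^B=\{X\sse B: X_{\{n\}}\in\Fin^{B_{\{n\}}}\text{ for all but finitely many }n\}.
\]
By induction on rank, $\Fin^B$ is Borel. The barrier $[\om]^2$ gives $\Fin\otimes\Fin$.

\begin{fact}\label{fact.FinB}
If $B$ has rank at least $2$, then $\Fin^B$ is $\sigma$-closed on $B$ and does not force a p-point.
\end{fact}

\begin{proof}
Let $\langle X^k:k<\om\rangle$ be a decreasing sequence of positive sets. Taking finite intersections, we may assume that it decreases under inclusion. Choose $n_0<n_1<\dots$ such that the section $X^k_{\{n_k\}}$ is positive for each $k$. Then $\bigcup_k X^k_{n_k}$ is a positive lower bound.

For the second assertion, use the partition $\langle B_n:n<\om\rangle$. Each piece is in $\Fin^B$. So is each set meeting all pieces finitely, because all but finitely many $B_{\{n\}}$ have positive rank.
\end{proof}

The same proof applies to $\Fin\otimes\mathcal{J}$ for every ideal $\mathcal{J}$.

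\section{Borel generic p-points}\label{sec.ppoint}

The argument in this section follows the method of Chodounsk\'y and Zapletal \cite{CZ}. We assume throughout it that there is a proper class of Woodin cardinals.

\begin{lem}[Separation]\label{lem.sep}
Let $\U$ be a p-point. Let $\K$ be a universally Baire family which is closed under subsets and disjoint from $\U$. Then $\K$ is included in an $F_\sigma$ family disjoint from $\U$.
\end{lem}

\begin{proof}
Play the game of Theorem \ref{thm.game}, declaring II the winner if $\bigcup_n b_n\notin\K$. We may regard II as playing an arbitrary finite set, which is then intersected with $A_n$. Hence the game is determined, by Facts \ref{facts.LC}~(3). A winning strategy for I would keep the union out of $\U$, so II has a winning strategy $\tau$.

Select countably many positions consistent with $\tau$ as follows. The empty position is selected. If $p$ is selected, let $R_p$ be the countable set of replies of $\tau$ to the moves $A\in\U$ at $p$. For each $b\in R_p$, choose one $A$ to which $\tau$ replies $b$, and select $p^{\frown}(A,b)$.

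For selected $p$, the family
\[
\K_p=\{Z:\text{no member of $R_p$ is a subset of }Z\}
\]
is closed. It is disjoint from $\U$, since each $A\in\U$ includes the reply to $A$. If $Z$ is in no $\K_p$, then there is an infinite play through selected positions in which every $b_n$ is a subset of $Z$. Since $\bigcup_n b_n\notin\K$, also $Z\notin\K$. Thus $\K\sse\bigcup_p\K_p$.
\end{proof}

\begin{thm}\label{thm.ppoint}
If $\I$ forces a p-point, then every Borel generic ultrafilter meets every universally Baire dense family.
\end{thm}

\begin{proof}
A Borel generic $\U$ meets each $\mathcal{S}_{\vec C}$, so it is a p-point. Suppose it misses a universally Baire dense family. Then it misses the closure of that family under subsets. Lemma \ref{lem.sep} now gives a dense $F_\sigma$ family missed by $\U$, a contradiction.
\end{proof}

\section{Embedding the tree of codes}\label{sec.tree}

This section is carried out in ZFC. The plan is to build a tower in which every term records the whole construction before it. Self-coding of this sort is familiar from the coanalytic constructions of Miller \cite{Miller}. Here the record has to be made at limit stages, below an arbitrary earlier tower, and it has to survive passage to arbitrary positive subsets. The columns make this possible.

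Fix a Borel way of reading from each $\rho\in2^\om$ a \emph{label} $\ell(\rho)\in2^\om$ and a \emph{list}, which is either empty or an $\om$-sequence from $2^\om$. Arrange that every pair consisting of a label and a list is read from some $\rho$. Let $P(\rho)$ be the set of terms of the list, and write $\sigma\prec\rho$ for $\sigma\in P(\rho)$.

\begin{defn}[The tree of codes]
A real $\rho$ is a \emph{node} if $P(\sigma)\sse P(\rho)$ for all $\sigma\in P(\rho)$, and $\prec$ is a strict well-order on $P(\rho)$. Let $T$ be the set of nodes.
\end{defn}

\begin{facts}\label{facts.T}
\begin{enumerate}
\item $T$ is coanalytic, and $(T,\prec)$ is a tree in which the set of predecessors of $\rho$ is the countable set $P(\rho)$.
\item If $b\sse T$ is a countable, downward closed chain and $c\in2^\om$, then there is a node $\rho$ with $P(\rho)=b$ and $\ell(\rho)=c$.
\item Some real is not a node.
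\end{enumerate}
\end{facts}

\begin{proof}
Let $\rho$ be a node and $\sigma\prec\rho$. Then $P(\sigma)$ is an initial segment of the well-order $P(\rho)$. If $\tau\in P(\sigma)$, then $P(\tau)\sse P(\rho)$, and transitivity within $P(\rho)$ gives $P(\tau)\sse P(\sigma)$. So $\sigma$ is a node, and (1) follows. For (2), any real which lists $b$ and has label $c$ will do. For (3), take a real listing two distinct reals whose own lists are empty.
\end{proof}

A chain of limit length has many immediate successors in $T$, even with a fixed label, because it can be listed in many ways. We shall assign incompatible conditions to all of them.

\begin{notation}\label{notn.selectors}
For the rest of this section, fix $\I$, $Y$ and $\langle C_n:n<\om\rangle$ as in Lemma \ref{lem.columns}, and fix functions $S$, $\Lambda$, $\Phi$ with the following properties.
\begin{enumerate}
\item For positive $X\sse Y$ and $r\in2^\om$, $S(X,r)$ is a positive subset of $X$. If $r\ne r'$, then $S(X,r)\cap S(X,r')$ is finite.
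\item For each sequence $\vec W$ of positive sets $Y\supseteq W_0\supseteq W_1\supseteq\cdots$, the set $\Lambda(\vec W)$ is a positive subset of $W_0$, and $\Lambda(\vec W)\ssi W_k$ for all $k$.
\item For positive $X\sse Y$ and $c\in2^\om$, $\Phi(X,c)$ is a positive subset of $X$.
\end{enumerate}
\end{notation}

\begin{thm}[Embedding]\label{thm.embed}
There is a map $\rho\mapsto X_\rho$ from $T$ to the positive subsets of $Y$, projective relative to $S$, $\Lambda$ and $\Phi$, such that the following hold.
\begin{enumerate}
\item If $\sigma\prec\rho$, then $X_\rho\ssi X_\sigma$.
\item Each $X_\rho$ equals $\Phi(L,\ell(\rho))$ for some positive $L\sse Y$.
\item If $\rho$ and $\rho'$ are incomparable, then $X_\rho\cap X_{\rho'}\in\I$.
\item The family $\N=\{Z\sse\om:\text{there is no $\rho\in T$ with }X_\rho\ssi Z\}$ is dense.
\end{enumerate}
\end{thm}

\begin{proof}
Adjoin a root $*$ below all nodes, and put $X_*=Y$. We define $X_\rho$ by recursion on $\prec$, maintaining (1).

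Let $\sigma_0,\sigma_1,\dots$ consist of $*$ followed by the list of $\rho$. If the list is empty, let every $\sigma_k$ be $*$. Let $\tau_k$ be the greatest of $\sigma_0,\dots,\sigma_k$, and put
\[
Z_k=\Big(S(X_{\tau_k},\rho)\cap\bigcap_{i\le k}X_{\sigma_i}\Big)\setminus\bigcup_{n<k}C_n .
\]
By the induction hypothesis, $X_{\tau_k}\ssi X_{\sigma_i}$ for $i\le k$. The columns are in $\I$. So $Z_k$ differs from $S(X_{\tau_k},\rho)$ by a member of $\I$, and is positive. Define
\[
W_k=\bigcup_{j\ge k}Z_j\qquad\text{and}\qquad X_\rho=\Phi(\Lambda(\vec W),\ell(\rho)).
\]
Then (2) holds, and (1) holds because $X_\rho\ssi W_k\sse X_{\sigma_k}$ for every $k$. Since $X_\rho\sse W_0$, and $Z_k$ misses $C_n$ whenever $k>n$, we also have
\begin{equation}\label{eq.cover}
X_\rho\cap C_n\sse\bigcup_{k\le n}S(X_{\tau_k},\rho)\qquad\text{for every }n<\om.
\end{equation}
The equation $X_\rho=Z$ holds exactly when $\rho\in T$ and some assignment of sets to the countably many members of $P(\rho)\cup\{\rho\}$ obeys the recursion and assigns $Z$ to $\rho$. This gives the definability assertion.

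To prove (3) and (4), consider any nonprincipal ultrafilter $\W$ which contains one of the columns. Define its \emph{trail} $\rho_0\prec\rho_1\prec\cdots$ as follows. Let $\rho_0=*$. Given $\rho_i$, there is at most one real $r$ with $S(X_{\rho_i},r)\in\W$, since these sets are almost disjoint. If there is such an $r$, and it is a node above $\rho_i$, let $\rho_{i+1}=r$. Otherwise the trail ends at $\rho_i$.

\begin{claim}
If $X_\rho\in\W$, then $\rho$ is on the trail of $\W$.
\end{claim}

The root is on the trail, and we argue by induction on $\prec$. Suppose $\rho\in T$ and $X_\rho\in\W$. As $\W$ contains a column, (\ref{eq.cover}) gives $\tau\prec\rho$, possibly the root, with $S(X_\tau,\rho)\in\W$. Then $X_\tau\in\W$, so $\tau$ is on the trail. By the definition of the trail, $\rho$ is its next term. This proves the Claim.

Now suppose that $X_\rho\cap X_{\rho'}$ is positive. By Lemma \ref{lem.columns}~(3), some $X_\rho\cap X_{\rho'}\cap C_n$ is infinite. Take a nonprincipal ultrafilter containing this set. Both $\rho$ and $\rho'$ are on its trail, so they are comparable. This proves (3).

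For (4), let $Z$ be positive and not in $\N$, say $X_\rho\ssi Z$. Fix a real $r$ which is not a node. The set $Z'=Z\cap S(X_\rho,r)$ is positive, and we show that it is in $\N$.

Suppose instead that $X_{\rho'}\ssi Z'$. Then $X_{\rho'}\cap S(X_\rho,r)$ is positive, so it belongs to a nonprincipal ultrafilter $\W$ containing a column. By the Claim, both $\rho$ and $\rho'$ are on the trail of $\W$. The trail ends at $\rho$, because $S(X_\rho,r)\in\W$ and $r\notin T$. Hence $\rho'\preceq\rho$, and
\[
X_\rho\ssi X_{\rho'}\ssi S(X_\rho,r).
\]
This is impossible: for $r'\ne r$, the set $S(X_\rho,r')$ is a positive subset of $X_\rho$ almost disjoint from $S(X_\rho,r)$.
\end{proof}

\begin{thm}\label{thm.branch}
Let $\langle\D_c:c\in2^\om\rangle$ be a list of families which includes all deciding families. Suppose that $\Phi(X,c)\in\D_c$ whenever $\D_c$ is dense. Let $\langle c_\alpha:\alpha<\om_1\rangle$ enumerate $2^\om$, possibly with repetitions. Then there is an ultrafilter $\U$, disjoint from $\I$, such that
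\begin{enumerate}
\item $\U$ meets every dense $\D_c$;
\item $\U$ misses the dense family $\N$; and
\item $\{\rho\in T:X_\rho\in\U\}$ is a branch of $T$ whose $\alpha$-th node has label $c_\alpha$, for each $\alpha<\om_1$.
\end{enumerate}
\end{thm}

\begin{proof}
By Facts \ref{facts.T}~(2), choose nodes $\rho_\alpha$ recursively with $P(\rho_\alpha)=\{\rho_\beta:\beta<\alpha\}$ and $\ell(\rho_\alpha)=c_\alpha$. Put
\[
\U=\{Z\sse\om:X_{\rho_\alpha}\ssi Z\text{ for some }\alpha<\om_1\}.
\]
By Theorem \ref{thm.embed}~(1), this is a filter disjoint from $\I$. By Theorem \ref{thm.embed}~(2), it meets every dense $\D_c$. In particular it meets every deciding family, and so is an ultrafilter. It misses $\N$ by definition.

Finally, suppose $X_\rho\in\U$. By Theorem \ref{thm.embed}~(3), $\rho$ is comparable with every $\rho_\alpha$. It has only countably many predecessors, so it lies below some $\rho_\alpha$ and is therefore on the branch.
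\end{proof}

\section{The dichotomy theorem}\label{sec.dichotomy}

We first apply Theorem \ref{thm.branch} with definable choices of $S$, $\Lambda$ and $\Phi$.

\begin{thm}\label{thm.fail}
Assume CH. Let $\I$ be a locally $\sigma$-closed ideal which does not force a p-point.
\begin{enumerate}
\item If $\I$ is analytic, then some $\mathbf{\Sigma}^1_2$-generic ultrafilter is not projectively generic.
\end{enumerate}
If $\I$ is projective and there is a proper class of Woodin cardinals, then the following hold.
\begin{enumerate}
\setcounter{enumi}{1}
\item For each $n$, some $\mathbf{\Sigma}^1_n$-generic ultrafilter is not projectively generic.
\item For each set of reals $A$, there is a projectively generic ultrafilter $\U$ which is not $L(\bR)$-generic, and for which $L(\bR)[\U]$ contains $A$ and satisfies ZFC.
\item For each universally Baire $A$, some $L(A,\bR)$-generic ultrafilter misses a universally Baire dense family.
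\end{enumerate}
\end{thm}

\begin{proof}
Take $Y$ and the columns from Lemma \ref{lem.columns}. By Theorem \ref{thm.tal}, each positive $X\sse Y$ has a partition $\langle F_s:s\in2^{<\om}\rangle$ into finite sets such that all infinite unions of pieces are positive. Uniformize the relation between $X$ and such partitions, and put
\[
S(X,r)=\bigcup_{n<\om}F_{r\restriction n}.
\]
Obtain $\Lambda$ by uniformizing the relation in Notation \ref{notn.selectors}~(2). Every $\vec W$ is in the domain of this relation, since $\I$ is $\sigma$-closed on $Y$. Both relations are $\mathbf{\Sigma}^1_2$ when $\I$ is analytic, and projective when $\I$ is projective. Thus in all four cases $S$ and $\Lambda$ may be taken projective.

Given a list $\langle\D_c:c\in2^\om\rangle$, obtain $\Phi$ by uniformizing the relation
\begin{equation}\label{eq.rel}
Z\sse X,\qquad Z\notin\I,\qquad Z\in\D_c
\end{equation}
in the variable $Z$, and setting $\Phi(X,c)=X$ outside its domain. Then $\Phi$ satisfies the hypothesis of Theorem \ref{thm.branch}. The required enumeration of $2^\om$ exists by CH.

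For (1) and (2), let the $\D_c$ be the sections of a universal $\mathbf{\Sigma}^1_n$ set, with $n=2$ in case (1). In case (1) the relation (\ref{eq.rel}) is $\mathbf{\Sigma}^1_2$, so no large cardinals are needed. In both cases $\Phi$ and $\N$ are projective, and Theorem \ref{thm.branch} gives the conclusion.

For (4), use Facts \ref{facts.LC}~(1) to list all families in $L(A,\bR)$ as sections of one universally Baire set. Then $\Phi$ may be taken universally Baire, and so $\N$ is universally Baire. Again apply Theorem \ref{thm.branch}.

For (3), identify $2^\om$ with $\om\times2^\om$ by a Borel bijection, and let $\D_{(n,c)}$ be the $c$-th section of a universal $\mathbf{\Sigma}^1_{n+1}$ set. Uniformize (\ref{eq.rel}) projectively for each $n$. The resulting sequence of projective functions is coded by a real, so $\Phi\in L(\bR)$. Hence the map $\rho\mapsto X_\rho$ and the family $\N$ belong to $L(\bR)$.

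View $A$ as a subset of $2^\om$. Choose the enumeration $\langle c_\alpha:\alpha<\om_1\rangle$ so that members of $A$ occur twice and all other reals occur once. The ultrafilter $\U$ of Theorem \ref{thm.branch} is projectively generic, and it is not $L(\bR)$-generic because it misses $\N$. By part (3) of that theorem, the enumeration belongs to $L(\bR)[\U]$. This model therefore contains $A$ and a well-ordering of the reals. Every one of its elements is definable in it from $\U$, a real and ordinals, so it satisfies the Axiom of Choice.
\end{proof}

Next we show that second order arithmetic cannot separate projective genericity from full genericity. A \emph{sentence} will be a sentence of second order arithmetic with an extra predicate $\dot U$ on sets, and with numbers and subsets of $\om$ as parameters. Write $\U\models\varphi$ if $\varphi$ is true in the full standard model when $\dot U$ is interpreted as $\U$.

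\begin{lem}[Transfer]\label{lem.transfer}
Under the hypotheses of the Main Theorem, a sentence which holds of every $L(\bR)$-generic ultrafilter holds of every projectively generic ultrafilter.
\end{lem}

\begin{proof}
Take $\neg$, $\wedge$ and $\forall$ as primitive. For positive $X$, define $X\Vdash\varphi$ by recursion.
\begin{itemize}
\item $X$ forces an atomic sentence not involving $\dot U$ if that sentence is true.
\item $X\Vdash\dot U(A)$ if $X\ssi A$.
\item $X\Vdash\neg\varphi$ if no positive subset of $X$ forces $\varphi$.
\item $X$ forces a conjunction or a universal sentence if it forces each conjunct or each instance, respectively.
\end{itemize}
For each formula this relation is projective in $X$ and the parameters. By induction on formulas, forcing passes to positive $\ssi$-smaller sets, and a positive set which does not force $\varphi$ has a positive subset forcing $\neg\varphi$.

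We claim that for projectively generic $\U$,
\begin{equation}\label{eq.truth}
\U\models\varphi\quad\Longleftrightarrow\quad\text{some }X\in\U\text{ forces }\varphi .
\end{equation}
The atomic and conjunction cases are immediate. For negation, $\U$ meets the projective dense family of sets forcing either $\varphi$ or $\neg\varphi$, and two members of $\U$ cannot force opposite answers. For $\forall v\,\varphi(v)$, the implication from right to left follows from the induction hypothesis. For the other implication, the sets which force either $\forall v\,\varphi(v)$ or $\neg\varphi(a)$ for some $a$ form a projective dense family. If all instances are true of $\U$, then a member of $\U$ in this family must be of the first kind.

Now suppose that $\varphi$ fails for a projectively generic ultrafilter. By (\ref{eq.truth}), some positive $X$ forces $\neg\varphi$. By Fact \ref{fact.exist} and Facts \ref{facts.LC}~(1), $X$ belongs to an $L(\bR)$-generic ultrafilter. By (\ref{eq.truth}) again, $\varphi$ fails for that ultrafilter.
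\end{proof}

\begin{proof}[Proof of the Main Theorem]
Theorem \ref{thm.ppoint} and Facts \ref{facts.LC}~(1) show that (1) implies both (2) and (5).

Assume (2). Being an ultrafilter disjoint from $\I$ is expressed by a sentence. For each Borel $\D$, so is the assertion that $\dot U$ meets $\D$ if $\D$ is dense. These sentences witness (4).

Assume (4). By Lemma \ref{lem.transfer}, every projectively generic ultrafilter satisfies the defining sentences, so (3) holds.

If (1) fails, then (3) and (5) fail, by parts (3) and (4) of Theorem \ref{thm.fail}. Part (3) of that theorem also gives the final assertion.
\end{proof}

We return to the spaces $\mathcal{E}_B$, whose members we identify with subsets of $B$. We use three results of \cite{D2}; see \cite{D1} for finite rank. The space $\mathcal{E}_B$ is dense among the $\Fin^B$-positive sets ordered by inclusion modulo $\Fin^B$. It is a topological Ramsey space. Lastly, each equivalence relation on a front is canonical below some member of any given cube $[\emptyset,X]$.

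\begin{cor}\label{cor.EB}
Assume CH, and let $B$ be a uniform barrier of rank at least $2$. There is an ultrafilter $\U$ on $B$, disjoint from $\Fin^B$, such that the following hold.
\begin{enumerate}
\item For every Borel $\mathcal{X}\sse\mathcal{E}_B$, there is an $X\in\U\cap\mathcal{E}_B$ such that $[\emptyset,X]$ is included in or disjoint from $\mathcal{X}$.
\item Every equivalence relation on a front on $\mathcal{E}_B$ is canonical below some member of $\U\cap\mathcal{E}_B$.
\item $\U$ is not generic for $\mathcal{P}(B)/\Fin^B$ over any inner model containing the reals.
\end{enumerate}
If there is a proper class of Woodin cardinals, then $\U$ may be chosen to satisfy every sentence true of all the $L(\bR)$-generic ultrafilters, while $L(\bR)[\U]$ satisfies ZFC.
\end{cor}

\begin{proof}
By Fact \ref{fact.FinB}, Theorem \ref{thm.fail}~(1) applies. Its ultrafilter misses a projective dense family, so (3) holds.

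The members of $\mathcal{E}_B$ witnessing an instance of (1) or (2) form a $\mathbf{\Sigma}^1_2$ family. By the results just quoted, the closure of this family downward under inclusion modulo $\Fin^B$ is dense, and it is again $\mathbf{\Sigma}^1_2$. So $\U$ meets the closure, and therefore contains a witness.

For the last assertion, use Theorem \ref{thm.fail}~(3) and Lemma \ref{lem.transfer} instead.
\end{proof}

\section{Conclusion and Remarks}

Corollary \ref{cor.EB} needs no large cardinals, so it applies in the L\'evy collapse models in which complete combinatorics was first formulated. It also limits the reach of general theorems such as those of \cite{DMN}. Under the hypotheses of the Main Theorem, no notion of selectivity for $\mathcal{E}_B$ which is expressible by sentences can both hold of the generic ultrafilters for $\mathcal{P}(B)/\Fin^B$ and imply genericity, once $B$ has rank at least two.

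Local $\sigma$-closure cannot be weakened to the hypothesis that the quotient adds no reals. Consider the coanalytic ideal of subsets of $[\om]^2$ with no infinite clique. The sets $[A]^2$, $A$ infinite, are dense, so the quotient is forcing equivalent to $\mathcal{P}(\om)/\Fin$. Its generic ultrafilter is not a p-point. However, a Borel generic ultrafilter is generated by the sets $[A]^2$ for $A$ in a Ramsey ultrafilter, and so it is $L(\bR)$-generic by Todorcevic's theorem. The step of our construction which is unavailable here is the choice of a lower bound for the sets $W_k$. We have not treated Borel ideals which add no reals without being locally $\sigma$-closed, if there are any.

Finally, CH entered the negative results only to enumerate the dense families along a branch of length $\om_1$. The tree of codes has no nodes of uncountable height, so the method does not say which $\sigma$-closed quotients have complete combinatorics under forcing axioms.

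\end{document}
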